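\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{sta}{}[thm]
\newcommand{\ind}{{\rm index}}

\title{Generating Minimal Braces by a Single Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabres, Kothari and Carvalho (2021, Minimal Braces, J. Graph Theory 96) showed that a minimal brace of order at least six, other than a prism, a M\"obius ladder or a biwheel, reduces to a smaller minimal brace by deleting a strictly thin edge, taking the retract, and deleting at most three more edges. Reversing this step may require splitting one or two vertices in an arbitrary way.

\smallskip
We strengthen their theorem, and McCuaig's brace generation theorem, by showing that it is enough to split off exactly two edges from each such vertex. We then prove our main theorem, which has no exceptional families: every minimal brace of order at least eight arises from a minimal brace with two fewer vertices by deleting at most two edges among four vertices and attaching two adjacent cubic vertices to these four. Each of the four possible shapes of the set of deleted edges is needed infinitely often.

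\smallskip
As an application, we obtain an exact constructive characterization of minimal braces, starting from $K_{3,3}$. It is an analogue of the theorem of Dawes (1986, J. Combin. Theory Ser. B 40) on minimally $3$-connected graphs.
\end{abstract}

\section{Braces and their generation}

Graphs are finite and loopless. For a graph $G$ we write $n_G:=|V(G)|/2$, and $N(Z)$ is the set of neighbors of a vertex set $Z$. A connected graph with at least one edge is {\it matching covered} if each edge lies in a perfect matching. A cut is {\it tight} if every perfect matching has exactly one edge in it. A {\it brace} is a bipartite matching covered graph in which every tight cut has a single vertex on one side. Braces are the bipartite pieces in the tight cut decomposition of Lov\'asz~\cite{lova87}.

\subsection{Braces and rectangles}

Let $G[A,B]$ be a bipartite graph. A {\it rectangle} is a pair $(X,Y)$ of nonempty sets $X\subseteq A$ and $Y\subseteq B$. Its {\it sides} are $X$ and $Y$, its {\it weight} is $|X|+|Y|$, and its {\it edges} are the edges between $X$ and $Y$. All statements below also hold with $A$ and $B$ interchanged. We use the following standard consequences of Hall's Theorem; see \cite[Propositions 1.1 and 1.3]{fkc21}.

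\begin{prp}\label{prp:hall}
Let $G[A,B]$ be a bipartite graph with $|A|=|B|=n\ge 3$.
\begin{enumerate}[(i)]
\item $G$ is matching covered if and only if every edgeless rectangle has weight at most $n-1$.
\item $G$ is a brace if and only if every edgeless rectangle has weight at most $n-2$; equivalently, if and only if $|N(Z)|\ge |Z|+2$ whenever $Z\subseteq A$ and $1\le |Z|\le n-2$.
\end{enumerate}
\end{prp}

Let $G$ be a simple brace with $n:=n_G\ge3$. It is well known that $G$ is $3$-connected. A vertex of degree three is {\it cubic}. The {\it index} of an edge is its number of cubic ends, and an edge of index two is a {\it $3$-line}. Two cubic vertices with the same neighbors are {\it twins}; by Proposition~\ref{prp:hall}, there are none if $n\ge4$.

A rectangle of $G$ with exactly one edge $f$ has weight at most $n-1$. This is clear if both sides are singletons; otherwise, remove an end of $f$ from a side that is not a singleton. If the weight is exactly $n-1$, the rectangle is a {\it certificate} of $f$. An edge $f$ is {\it superfluous} if $G-f$ is a brace. By Proposition~\ref{prp:hall}, this happens if and only if $f$ has no certificate.

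A brace without superfluous edges is {\it minimal}. Minimal braces are simple, and those of order at most eight are $K_2$, $C_4$, $K_{3,3}$ and the cube \cite[Proposition 2.2]{fkc21}.

\subsection{Narrow minimality-preserving pairs}

Let $e$ be an edge of a simple brace $G$ of order at least six. The cubic ends of $e$ are the {\it inner} vertices of $G-e$, and their neighbors in $G-e$ are the {\it outer} vertices. The {\it retract} $\widehat{G-e}$ arises from $G-e$ by {\it bicontracting} each inner vertex, that is, by contracting its two edges. The edge $e$ is {\it thin} if the retract is a brace, and {\it strictly thin} if it is a simple brace.

The {\it biwheel} $B_{2n}$, $n\ge4$, consists of a cycle of length $2n-2$, the {\it rim}, and two {\it hubs}, each joined to one color class of the rim. Thus $B_8$ is the cube. Let $\mathcal G$ consist of $K_2$, $C_4$, the biwheels, and the bipartite prisms and M\"obius ladders. All of these are minimal braces. McCuaig~\cite{mccu01} proved that every simple brace outside $\mathcal G$ has a strictly thin edge; this formulation is due to Carvalho, Lucchesi and Murty~\cite{clm15}.

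Fabres, Kothari and Carvalho~\cite{fkc21} turned McCuaig's Theorem into an induction tool for minimal braces. For a minimal brace $G$, they call $(e,F)$ a {\it minimality-preserving pair} if $e$ is strictly thin and $F$ is a set of edges such that $J:=\widehat{G-e}-F$ is a minimal brace. Every strictly thin edge belongs to such a pair. The pair is {\it narrow} if $F=\emptyset$ or the following hold in $G-e$:
\begin{enumerate}[(a)]
\item an end of an edge of $F$ is cubic precisely when it is an outer vertex;
\item if $\ind(e)=1$, then one outer vertex meets all edges of $F$; if moreover $|F|=2$, then up to isomorphism $G$ arises from $J$ by adding two adjacent cubic vertices whose other four neighbors form a stable set;
\item if $\ind(e)=2$, then two adjacent outer vertices together meet all edges of $F$.
\end{enumerate}
A narrow pair therefore satisfies $|F|\le \ind(e)+1$.

\begin{thm}[{\cite[Theorem 3.12 and Section 3.2]{fkc21}}]\label{thm:fkc}
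Let $G\notin\mathcal G$ be a minimal brace.
\begin{enumerate}[(i)]
\item $G$ has a narrow minimality-preserving pair.
\item Every minimality-preserving pair $(e,F)$ of $G$ with $\ind(e)=1$ is narrow.
\end{enumerate}
\end{thm}

Part (i) is the main theorem of \cite{fkc21}. It is used there to show that a minimal brace of order $2n\ge12$ has at most $5n-10$ edges, a bound that He~\cite{he26} has since extended to minimal $k$-extendable bipartite graphs. Our proofs use only part (ii).

Two recent lines of work are close to ours. First, He, Lu and Zhang~\cite{hlz26} conjectured that every minimal brace of order at least six has a $3$-line. Zhang and Wang~\cite{zw26} deduced this from a theorem of Mader~\cite{made02}, and Zhang, Feng and Zhou~\cite{zfz26} showed that there are linearly many $3$-lines. Second, Zhang and Li~\cite{zl26} proved that braces have linearly many thin edges. These theorems count $3$-lines and thin edges, whereas we need a $3$-line at which a reduction preserves both the brace property and minimality.

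\subsection{Local edges and insertions}

Theorem~\ref{thm:fkc} has three drawbacks as a generation theorem. It has three infinite families of exceptions, and a step may change the order by four. Also, the outer vertices may all have large degree, so that reversing a step involves an arbitrary partition of the edges at a vertex. We first remove the last of these.

\begin{Def}
{\sc [Local Edge]}
An edge $e$ is local if each cubic end of $e$ has a cubic neighbor that is not an end of $e$.
\end{Def}

If $e$ is local, each bicontraction in $G-e$ moves just two edges to another vertex. We show in Theorem~\ref{thm:local} that the edge $e$ in Theorem~\ref{thm:fkc}(i) can always be chosen to be local, and the same then follows for McCuaig's Theorem. To remove the other two drawbacks we use the following operation.

\begin{Def}\label{Def:insertion}
{\sc [Insertion]}
Let $J$ be a simple bipartite graph, let $a_1,a_2$ be distinct vertices of one color class, and let $b_1,b_2$ be distinct vertices of the other. Let $R$ be a set of at most two edges of $J$ between $\{a_1,a_2\}$ and $\{b_1,b_2\}$. An insertion deletes $R$ and adds new vertices $a_0,b_0$ and the edges $a_0b_0$, $a_0b_1$, $a_0b_2$, $b_0a_1$, $b_0a_2$.
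\end{Def}

There are four {\it types} of insertion, according as $R$ is empty, one edge, two disjoint edges or two adjacent edges. The first two resemble the quasiquadratic extensions that Norine and Thomas~\cite{noth06} use for minimal bricks. Our Main Theorem~(\ref{thm:main}) says that every minimal brace of order at least eight arises from a minimal brace by an insertion. Iterating it gives the following.

\begin{cor}\label{cor:sequence}
For every minimal brace $G$ of order $2n\ge6$, there are minimal braces $K_{3,3}=G_3,G_4,\dots,G_n=G$, each after the first obtained from its predecessor by an insertion.
\end{cor}

A graph of order $2n$ admits only $O(n^4)$ insertions, and we determine exactly which of them produce minimal braces. This gives a counterpart of the construction of minimally $3$-connected graphs from $K_4$ by Dawes~\cite{dawe86}. An insertion that deletes two disjoint edges need not be reversible by edge deletions and bicontractions. Hence Theorem~\ref{thm:local} remains the appropriate tool for properties that are inherited under those operations.

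\bigskip\noindent
{\bf Organization of this paper:}
Section~\ref{sec:cert} collects facts about certificates. Section~\ref{sec:local} proves the local form of Theorem~\ref{thm:fkc}, and Section~\ref{sec:main} proves the Main Theorem. In Section~\ref{sec:app} we derive the constructive characterization and show that none of the four types of insertion can be omitted.

\section{Certificates}\label{sec:cert}

Until the end of subsection~\ref{sec:split}, $G[A,B]$ is a simple brace with $n:=n_G\ge5$, unless stated otherwise. The lemmas of this section are uncrossing arguments of a familiar kind. Versions of them appear in \cite{zl26}, and we include the short proofs.

A nonempty subset $X$ of a color class is {\it taut} if $|N(X)|=|X|+2$. Thus a singleton is taut if and only if its vertex is cubic. A {\it private neighbor} of $x\in X$ is a vertex whose only neighbor in $X$ is $x$.

\begin{lem}\label{lem:taut}
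\begin{enumerate}[(i)]
\item If $X$ is taut, then $G[X\cup N(X)]$ is connected.
\item If $X$ is taut and $|X|\ge2$, then each $x\in X$ has at most one private neighbor; if it has one, then $X-x$ is taut.
\item Both sides of a certificate are taut.
\item If $(X,Y)$ is a certificate of $ab$, with $a\in X$ and $|X|\ge2$, then every neighbor of $a$ other than $b$ has a neighbor in $X-a$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow by applying Proposition~\ref{prp:hall} to the part of $X$ in each component, and to $X-x$, respectively. If $(X,Y)$ is a certificate of $ab$, then $|X|\le n-2$ and $N(X)$ is contained in $(B-Y)+b$, which has $|X|+2$ elements. This gives (iii). Since $b$ is a private neighbor of $a$, part (iv) follows from (ii).
\end{proof}

\begin{lem}\label{lem:uncross}
Let $X\subseteq A$ be taut and $Y:=B-N(X)$. Let $(X',Y')$ be a certificate of $f=ab$, where $a\in A$, such that $X\cap X'$ and $Y\cap Y'$ are nonempty. If $a\in X$, then $(X\cap X',Y\cup Y')$ is a certificate of $f$. Otherwise $(X\cup X',Y\cap Y')$ is one.
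\end{lem}
\begin{proof}
The weights of these two rectangles add up to $2n-3$, and neither has an edge other than $f$. The first has the edge $f$ if and only if $a\in X$, and the second if and only if $b\in Y$. These cannot both happen. So one rectangle is edgeless and has weight at most $n-2$. The other then has weight at least $n-1$ and is a certificate of $f$.
\end{proof}

\begin{lem}\label{lem:adjacent}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be certificates of distinct edges $ab_1$ and $ab_2$, where $a\in A$. If $Y_1\cap Y_2\ne\emptyset$, then $a$ is cubic, $X_1\cap X_2=\{a\}$, and $Y_1\cup Y_2=B-b_3$, where $b_3$ is the third neighbor of $a$.
\end{lem}
\begin{proof}
Since $b_1\notin Y_2$ and $b_2\notin Y_1$, the rectangle $(X_1\cup X_2,Y_1\cap Y_2)$ is edgeless. Hence $(X_1\cap X_2,Y_1\cup Y_2)$ has weight at least $n$. All its edges meet $a$, so Proposition~\ref{prp:hall} forces $X_1\cap X_2=\{a\}$ and $|Y_1\cup Y_2|\ge n-1$. Finally, $b_1$ and $b_2$ are the only neighbors of $a$ in $Y_1\cup Y_2$.
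\end{proof}

A certificate is {\it proper} if neither side is a singleton. An edge is {\it lean} if it has no proper certificate. By Lemma~\ref{lem:taut}(iii), a singleton side consists of a cubic end of the edge. In particular, a lean edge of index zero is superfluous.

\begin{lem}\label{lem:lean}
Every lean edge $e$ is thin.
\end{lem}
\begin{proof}
Otherwise $H:=\widehat{G-e}$ has an edgeless rectangle of weight at least $n_H-1$. Undo the bicontractions one at a time. If the contraction vertex lies in the rectangle, replace it by the two outer vertices; if not, add the inner vertex. Each step increases the weight by one and creates no edge of $G-e$ in the rectangle. The result has weight at least $n-1$, so it is a certificate of $e$. Each side contains a vertex that is not inner, so the certificate is proper.
\end{proof}

\section{Local strictly thin edges}\label{sec:local}

We first find a lean local edge, and then pass from it to one that is strictly thin.

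\subsection{Cycles of length four}

A {\it square} is a $4$-cycle whose vertices are all cubic. Each of its vertices has one neighbor outside the square, called an {\it attachment}. The four attachments are distinct because $G$ has no twins.

\begin{lem}\label{lem:square}
Every square has a lean local edge.
\end{lem}
\begin{proof}
Let the square be $a_0b_0a_1b_1$, with $a_0,a_1\in A$. Let $q_i$ be the attachment of $a_i$, and $p_j$ that of $b_j$. Since $n\ge5$, some vertex $x$ outside these eight is adjacent to an attachment; by symmetry, to $q_0$.

All four edges $a_ib_j$ are local. Suppose that each has a proper certificate $(X_{ij},Y_{ij})$. Since $a_{1-i}\notin X_{ij}$, Lemma~\ref{lem:taut}(iv) applied to $b_{1-j}$ gives $p_{1-j}\in X_{ij}$. Likewise $q_{1-i}\in Y_{ij}$. Lemma~\ref{lem:adjacent} now yields $X_{00}\cap X_{01}=\{a_0\}$, and $X_{0j}\cup X_{1j}=A-p_j$ for $j=0,1$. As $q_0\in Y_{1j}$, we have $x\notin X_{1j}$ for both $j$. Hence $x\in X_{00}\cap X_{01}$, a contradiction.
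\end{proof}

\begin{lem}\label{lem:three-cubic}
A $4$-cycle with exactly one noncubic vertex has a lean local edge of index one.
\end{lem}
\begin{proof}
Let the cycle be $a_0b_0a_1u$, with $u\in B$ noncubic. The edges $a_0u$ and $a_1u$ are local. Suppose that $(X_i,Y_i)$ is a proper certificate of $a_iu$, for $i=0,1$. Then $a_{1-i}\notin X_i$, so $X_i$ contains the third neighbor of $b_0$, by Lemma~\ref{lem:taut}(iv). Thus $X_0\cap X_1\neq\emptyset$, and $u$ is cubic by Lemma~\ref{lem:adjacent}, a contradiction.
\end{proof}

\begin{lem}\label{lem:shift}
Let $e=b_0w$ be lean, where $N(b_0)=\{w,a_1,a_2\}$, and let $u\ne b_0$ be a common neighbor of $a_1$ and $a_2$. Then $u$ is noncubic, the edges $a_1u$ and $a_2u$ are local, and at least one of them is lean. If $w$ is noncubic, both are lean.
\end{lem}
\begin{proof}
Say $b_0\in B$. If $u$ were cubic, it would be nonadjacent to $w$, as there are no twins. Then $(A-N(u),\{b_0,u\})$ would be a proper certificate of $e$. So $u$ is noncubic, and both edges are local because $b_0$ is cubic.

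Suppose that $(X,Y)$ is a proper certificate of $a_iu$. Then $a_{3-i}\notin X$ and $b_0\notin Y$, and $w\in X$ by Lemma~\ref{lem:taut}(iv). So $(X-a_i,Y+b_0)$ is a certificate of $e$. Since $e$ is lean, $X=\{a_i,w\}$ and $w$ is cubic. Moreover $N(a_i)\subseteq N(w)+u$, by Lemma~\ref{lem:taut}(iv). This cannot happen for both values of $i$, since $\{a_1,a_2,w\}$ has at least five neighbors.
\end{proof}

\subsection{Heavy sets}

The extremal argument of this subsection is used twice: here, and in the proof of the Main Theorem.

\begin{Def}
{\sc [Heavy Set]}
A taut set is heavy if it contains
\begin{enumerate}
\item[{\rm (H1)}] a noncubic end of a local edge, or
\item[{\rm (H2)}] two cubic vertices that have a common cubic neighbor and lie on no common square.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:heavy}
\begin{enumerate}[(i)]
\item A taut set is heavy if it contains distinct vertices $x,x'$ with a common cubic neighbor, such that $x$ is cubic and no square contains both.
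\item Let $X$ be a side of a certificate of a local edge $f$. If $|X|\ge2$ and the end of $f$ in $X$ lies on no square, then $X$ is heavy.
\item If $x$ is noncubic and the edge $xy$ is not local, then $y$ is cubic and all neighbors of $y$ are noncubic.
\item $G$ has a heavy set.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $x'$ is noncubic, its edge to the common neighbor is local. Otherwise (H2) holds.

(ii) If the end is noncubic, (H1) holds. Otherwise use Lemma~\ref{lem:taut}(iv) and (i).

(iii) This is immediate from the definition of a local edge.

(iv) Every set of $n-2$ vertices of one color is taut, so it suffices to find vertices as in (H1) or (H2). Suppose that $G$ has a noncubic vertex, but that no local edge has a noncubic end. By (iii) and connectivity, one color class is entirely noncubic and the other entirely cubic, which contradicts $|A|=|B|$. If $G$ is cubic, consider the three neighbors of a vertex $y$. Together they have at least five neighbors, and $y$ has no twin. So two of them have no common neighbor besides $y$, as required for (H2).
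\end{proof}

A square is {\it blocked} if some edgeless rectangle of weight $n-2$ contains its four attachments and none of its vertices.

\begin{lem}\label{lem:smallest}
Suppose that no lean local edge has a noncubic end, and that every square is blocked. Let $X$ be a heavy set of minimum cardinality, over both color classes. Then:
\begin{enumerate}[(i)]
\item all vertices of $X$ are cubic, and $|X|\ge3$;
\item there is a path $a_0b_0a_1$ of cubic vertices such that $a_0,a_1\in X$ lie on no common square;
\item if neither $a_0$ nor $a_1$ lies on a square, then one of them has no private neighbor.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with the following statement.

\begin{sta}\label{sta:both}
Every local edge $f$ with a noncubic end has a proper certificate whose sides are both heavy.
\end{sta}

If neither end of $f$ lies on a square, any proper certificate will do, by Lemma~\ref{lem:heavy}(ii). Otherwise we may assume that $f=ab$, where $a\in A$ lies on a square and $b$ is its noncubic attachment. Let $(P,Q)$ be a rectangle that blocks this square. Then $(P+a,Q)$ is a proper certificate of $f$, and $Q$ satisfies (H1). An attachment $p\in P$ has exactly one neighbor on the square and is nonadjacent to $b$. So $p$ and $a$ have exactly one common neighbor, and it is cubic. By Lemma~\ref{lem:heavy}(i), $P+a$ is heavy. This proves statement~\ref{sta:both}.

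\smallskip
We may assume that $X\subseteq A$. Put $Y:=B-N(X)$. Suppose that $X$ contains a noncubic end $a$ of a local edge $f=ab$. Then $|X|\ge2$. Take a certificate $(X',Y')$ of $f$ as in statement~\ref{sta:both}. If $Y\cap Y'=\emptyset$, then $Y'$ is a subset of $N(X)$ that misses at least three neighbors of $a$. This gives $|Y'|<|X|$, contrary to the choice of $X$. So, by Lemma~\ref{lem:uncross}, $X\cap X'$ is a side of a certificate of $f$. It satisfies (H1), and therefore equals $X$. Hence $|X|\le|X'|\le n-3$, and $b$ is a private neighbor of $a$.

This argument applies to every local edge at $a$, so $f$ is the only one, by Lemma~\ref{lem:taut}(ii). Also $X-a$ is taut and not heavy. Thus $f$ is the only local edge with a noncubic end in $X$. Put $W:=N(X)-b$. The graph $G[X\cup W]$ is connected, by Lemma~\ref{lem:taut}(i) and because $b$ is private. By Lemma~\ref{lem:heavy}(iii), all vertices of $X$ are noncubic and all vertices of $W$ are cubic. Since $|W|=|X|+1\le n-2$, the set $W$ has at least three neighbors outside $X$. Counting the edges between $X$ and $W$ gives
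\[
4|X|-1\le 3(|X|+1)-3,
\]
which contradicts $|X|\ge2$.

So $X$ violates (H1) and satisfies (H2), which is (ii). If $X$ had a noncubic vertex, then Lemmas~\ref{lem:heavy}(iii) and~\ref{lem:taut}(i) would make all its vertices noncubic. Hence all are cubic. If $X=\{a_0,a_1\}$, then $a_0$ and $a_1$ have a second common neighbor. It is noncubic because they lie on no common square, and Lemma~\ref{lem:three-cubic} contradicts the hypothesis. This proves (i).

For (iii), suppose that both $a_0$ and $a_1$ have private neighbors. The taut set $X-a_0$ is not heavy, so by Lemma~\ref{lem:heavy}(i) the third neighbor of $b_0$ is not in $X$. Then the nonempty set $X-a_0-a_1$ is adjacent neither to $b_0$ nor to the two private neighbors. It has at most $|X|-1$ neighbors, contrary to Proposition~\ref{prp:hall}.
\end{proof}

\begin{prp}\label{prp:exists}
$G$ has a lean local edge.
\end{prp}
\begin{proof}
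Suppose not. By Lemma~\ref{lem:square} there are no squares, so Lemma~\ref{lem:smallest} applies. Take $X$ and $a_0b_0a_1$ from that lemma, with $X\subseteq A$ and with $a_0$ having no private neighbor. Write $Y:=B-N(X)$, $N(a_0)=\{b_0,b_1,b_2\}$ and $N(b_0)=\{a_0,a_1,a_2\}$.

Let $j\in\{1,2\}$. The vertex $b_j$ has a neighbor in $X-a_0$, which is cubic. So $a_0b_j$ is local and has a proper certificate $(X_j,Y_j)$. Both sides are heavy, by Lemma~\ref{lem:heavy}(ii).

We claim that $|Y\cup Y_j|\ge n-2$. If $Y\cap Y_j=\emptyset$, this follows from $|Y_j|\ge|X|$. Otherwise $(X\cap X_j,Y\cup Y_j)$ is a certificate of $a_0b_j$, by Lemma~\ref{lem:uncross}. Since $b_j$ is not private, $X\cap X_j$ is a proper subset of $X$ and so is not heavy. By Lemma~\ref{lem:heavy}(ii) it is a singleton, and the claim follows.

Consequently $Y\cup Y_j=B-b_0-b_{3-j}$. The vertex $a_1$ has a neighbor in this set and none in $Y$, so $a_1\notin X_j$. Lemma~\ref{lem:taut}(iv) gives $a_2\in X_j$. Thus $a_0,a_2\in X_1\cap X_2$, while $Y_1\cap Y_2$ contains the nonempty set $N(X)-N(a_0)$. This contradicts Lemma~\ref{lem:adjacent}.
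\end{proof}

\subsection{Biwheels and ladders}

Following a partial biwheel or ladder from a thin edge to a strictly thin one is an idea from the work of Carvalho, Lucchesi and Murty on McCuaig's Theorem; see \cite{clm15}. Here we keep the edges local along the way.

The retract $\widehat{G-e}$ has parallel edges in only two situations. Either two outer vertices have a common neighbor other than their inner vertex, or $e$ has index two and two disjoint edges join outer vertices.

\begin{lem}\label{lem:biwheel}
Suppose that $G$ is minimal and has a lean local edge with a noncubic end. Then $G$ is a biwheel or has a local strictly thin edge of index one.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the set of lean local edges with a noncubic end. They all have index one because $G$ is minimal. Let $Z$ be the set of their cubic ends, and suppose that no member of $\mathcal E$ is strictly thin.

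Let $b_0w\in\mathcal E$, with $N(b_0)=\{w,a_1,a_2\}$. By Lemma~\ref{lem:lean} the retract is a brace, so it is not simple. Hence $a_1$ and $a_2$ have a common neighbor $u\ne b_0$. By Lemma~\ref{lem:shift}, $u$ is noncubic and $a_1u,a_2u\in\mathcal E$; so $a_1,a_2\in Z$.

Thus a component of $G[Z]$ is a cycle $D$. Each vertex of $D$ has one noncubic neighbor, and vertices at distance two on $D$ have the same one. So $V(D)$ has just two neighbors outside $D$. By $3$-connectivity $G$ has no further vertices, and so it has a spanning biwheel. By minimality it is this biwheel.
\end{proof}

\begin{lem}\label{lem:ladder}
Suppose that no lean local edge has a noncubic end. Then $G$ is a prism or a M\"obius ladder, or has a local strictly thin edge of index two.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the set of lean local edges, which is nonempty by Proposition~\ref{prp:exists}. Suppose that none of them is strictly thin. Let $a_0b_0\in\mathcal E$, with $N(a_0)=\{b_0,b_1,b_2\}$ and $N(b_0)=\{a_0,a_1,a_2\}$. By Lemma~\ref{lem:shift} and the hypothesis, the first of the two situations above occurs for no member of $\mathcal E$. So the second occurs, and we may assume that $a_1b_1$ and $a_2b_2$ are edges. Both are local.

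A proper certificate of $a_1b_1$ contains neither $a_0$ nor $b_0$. By Lemma~\ref{lem:taut}(iv) it contains $a_2$ and $b_2$, which is impossible as they are adjacent. Hence $a_1b_1\in\mathcal E$, and likewise $a_2b_2\in\mathcal E$. On the other hand, no edge adjacent to $a_0b_0$ is in $\mathcal E$. For instance, $b_0a_1$ is in the first situation, because $a_0$ and $a_2$ have the common neighbor $b_2$.

By connectivity, $G$ is cubic and $\mathcal E$ is a perfect matching. Each member of $\mathcal E$ is joined to exactly two others, by two disjoint edges each. So $G$ is a prism or a M\"obius ladder.
\end{proof}

\subsection{Local narrow pairs}

\begin{thm}\label{thm:local}
{\sc [Local Reduction Theorem]}
Every minimal brace $G\notin\mathcal G$ has a local strictly thin edge $e$ such that every minimality-preserving pair $(e,F)$ is narrow. Moreover, if $\ind(e)=2$ and $F\ne\emptyset$, then $e$ lies on a square.
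\end{thm}
\begin{proof}
Minimal braces of order at most eight belong to $\mathcal G$, so $n\ge5$. If some lean local edge has a noncubic end, the result follows from Lemma~\ref{lem:biwheel} and Theorem~\ref{thm:fkc}(ii). Assume that there is no such edge.

By Lemma~\ref{lem:ladder}, there is a local strictly thin edge $e=a_0b_0$ of index two, with $a_0\in A$. Let $a_1,a_2\in A$ and $b_1,b_2\in B$ be the outer vertices, and let $H:=\widehat{G-e}$. Since $H$ is simple, at most one edge of $G$ joins two outer vertices. Let $(e,F)$ be a minimality-preserving pair and let $f\in F$. Then $H-f$ is a brace.

Consider any certificate $(X,Y)$ of $f$ in $G$; there is at least one. If $a_1,a_2\in X$, replace them by their contraction vertex. Otherwise at most one of $a_1,a_2,b_0$ lies in $X\cup Y$, and we discard it. Treat $b_1,b_2,a_0$ in the same way. The two resulting sets have at least $n-3=n_H-1$ vertices in total, and no edge of $H-f$ joins them. So one of them is empty.

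Up to symmetry, this means that $X=\{a_1\}$ or $X=\{a_1,a_0\}$, where $a_1$ is an end of $f$. In the first case $a_1$ is cubic. In the second, Lemma~\ref{lem:taut}(iv) shows that all neighbors of $a_1$ in $G-f$ lie in $\{b_0,b_1,b_2\}$. Then $a_1$ is cubic and adjacent to an outer vertex.

We claim that $f$ has a cubic outer end that is adjacent to an outer vertex. If not, only the first case occurs, so $f$ is lean and has a cubic outer end. Its other end is not outer, and is therefore noncubic, because $H-f$ is a brace. But then $f$ is a lean local edge with a noncubic end, contrary to our assumption.

So, if $F\neq\emptyset$, there is a unique edge between outer vertices, say $a_1b_1$, and each member of $F$ meets a cubic end of it. By Lemma~\ref{lem:three-cubic} and our assumption, $a_0b_0a_1b_1$ is a square. An end of a member of $F$ other than $a_1,b_1$ is not outer, and is thus noncubic. Hence $(e,F)$ is narrow.
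\end{proof}

A superfluous edge of a simple brace is local and strictly thin. So we also obtain a local form of McCuaig's Theorem.

\begin{cor}
Every simple brace outside $\mathcal G$ has a local strictly thin edge. \qed
\end{cor}

\section{A single operation for minimal braces}\label{sec:main}

\subsection{Splitting a $3$-line}\label{sec:split}

In this subsection $a_0b_0$ is a $3$-line of $G$, with $a_0\in A$, $N(a_0)=\{b_0,b_1,b_2\}$ and $N(b_0)=\{a_0,a_1,a_2\}$. Put $S:=\{a_1,a_2,b_1,b_2\}$. The $3$-line is {\it splittable} if, for $M=\{a_1b_1,a_2b_2\}$ or for $M=\{a_1b_2,a_2b_1\}$, adding the missing edges of $M$ to $G-a_0-b_0$ gives a brace.

An {\it $(a_i,b_j)$-obstacle}, for $i,j\in\{1,2\}$, is an edgeless rectangle $(X,Y)$ of weight $n-2$ whose only vertices in $S+a_0+b_0$ are $a_i$ and $b_j$. In that case $(X+a_0,Y)$ is a certificate of $a_0b_j$, and $(X,Y+b_0)$ is a certificate of $a_ib_0$. By Proposition~\ref{prp:hall}, every vertex outside an obstacle has a neighbor in it. We call $a_i$ a {\it pivot} if there are both an $(a_i,b_1)$-obstacle and an $(a_i,b_2)$-obstacle, and similarly for $b_j$.

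\begin{lem}\label{lem:pivot}
\begin{enumerate}[(i)]
\item If $a_0b_0$ is not splittable, then $S$ contains a pivot.
\item If $(X_j,Y_j)$ is an $(a_1,b_j)$-obstacle for $j=1,2$, then $Y_1\cap Y_2=\emptyset$ and $X_1\cup X_2=A-a_0-a_2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For either choice of $M$, the resulting graph has an edgeless rectangle of weight at least $n-2$. It is edgeless in $G$ too. So its weight is $n-2$, and both $a_0$ and $b_0$ have neighbors in it. As it contains no edge of $M$, it is an $(a_i,b_j)$-obstacle with $a_ib_j\notin M$. The pairs $\{a_i,b_j\}$ arising from the two choices of $M$ share exactly one vertex, which is a pivot.

(ii) The certificates $(X_j+a_0,Y_j)$ both contain $a_0$ and $a_1$. So $Y_1\cap Y_2=\emptyset$, by Lemma~\ref{lem:adjacent}. The rectangle $(X_1\cap X_2,Y_1\cup Y_2)$ is edgeless, and hence $|X_1\cup X_2|\ge 2(n-2)-(n-2)=n-2$. Neither $a_0$ nor $a_2$ lies in this union.
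\end{proof}

\begin{lem}\label{lem:blocked}
If $a_0b_0$ is not splittable and has an end on a square $C$, then it is an edge of $C$, and $C$ is blocked.
\end{lem}
\begin{proof}
By symmetry, we may assume that $a_1$ is a pivot. Take obstacles as in Lemma~\ref{lem:pivot}(ii).

If $C$ contains $a_0$ but not $b_0$, then $C=a_0b_1xb_2$ for some $x$. As $x\notin X_1\cup X_2$, we have $x=a_2$. Then $a_0$ and $a_2$ are twins, which is impossible.

If $C$ contains $b_0$ but not $a_0$, then $C=b_0a_1ya_2$ for some $y$. The vertices $b_0$ and $y$ are adjacent to $a_1$, so they lie outside $Y_1\cup Y_2$. But the cubic vertex $a_2$ has a neighbor in each of the disjoint sets $Y_1$ and $Y_2$, a contradiction.

So $a_0b_0$ is an edge of $C$. Since $a_1$ is adjacent to neither $b_1$ nor $b_2$, we may assume that $C=a_0b_0a_2b_2$. The obstacle $(X_1,Y_1)$ contains no vertex of $C$. It contains a neighbor of each vertex of $C$, and hence all four attachments.
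\end{proof}

Splitting a $3$-line can make distant edges superfluous. To control this, we call $a_0b_0$ {\it safe} if every edge of index zero has a certificate that does not contain all of $S$.

\begin{lem}\label{lem:safe}
If $a_0b_0$ is splittable and safe, then $G$ arises from a minimal brace by an insertion.
\end{lem}
\begin{proof}
Take $M$ as in the definition of splittability. Choose an inclusionwise minimal $R\subseteq M-E(G)$ such that $J:=G-a_0-b_0+R$ is a brace. We show that $J$ is minimal.

No edge of $R$ is superfluous in $J$. No vertex has larger degree in $J$ than in $G$, so neither is an edge with a cubic end in $G$. Any other edge $f$ of $J$ has index zero in $G$. Take a certificate $(X,Y)$ of $f$ in $G$ that does not contain all of $S$; it is proper.

If $a_0\in X$, then $Y$ avoids $b_0,b_1,b_2$, and we remove $a_0$ from $X$. The case $b_0\in Y$ is symmetric. Otherwise at most one edge of $R$ joins $X$ to $Y$, and we remove an end of that edge if it exists. In each case we get an edgeless rectangle of $J-f$ of weight at least $n-2=n_J-1$. So $f$ is not superfluous in $J$.
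\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
{\sc [Main Theorem]}
Every minimal brace of order at least eight arises from a minimal brace by an insertion.
\end{thm}
\begin{proof}
Suppose that $G[A,B]$ is a counterexample, and let $n:=n_G$. The cube arises from $K_{3,3}$ by an insertion that deletes two disjoint edges, so $n\ge5$. The biwheel $B_{2n}$ arises from $B_{2n-2}$ by an insertion that deletes one rim edge, so $G$ is not a biwheel.

\begin{sta}\label{sta:one}
No lean local edge has a noncubic end.
\end{sta}

Otherwise $G\notin\mathcal G$, and Lemma~\ref{lem:biwheel} gives a local strictly thin edge $e$ of index one. Let $b_0$ be its inner vertex, let $v,v'$ be the outer vertices, and let $(e,F)$ be a minimality-preserving pair. We may assume that $v$ is cubic and meets all edges of $F$. This follows from locality if $F=\emptyset$, and from Theorem~\ref{thm:fkc}(ii) otherwise. Write $N(v)=\{b_0,u_1,u_2\}$. The minimal brace $\widehat{G-e}-F$ is $G-v-b_0+R$ for a set $R\subseteq\{v'u_1,v'u_2\}$ of new edges. So $G$ arises from it by an insertion, a contradiction.

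\begin{sta}\label{sta:two}
Every square is blocked.
\end{sta}

For an edge of a square, the set $S$ contains both ends of the opposite edge. That edge has index two, so no certificate of an edge of index zero contains $S$. Thus the edges of a square are safe. By Lemma~\ref{lem:safe} they are not splittable, and Lemma~\ref{lem:blocked} proves statement~\ref{sta:two}.

\smallskip
We may now apply Lemma~\ref{lem:smallest}. Let $X$ be a smallest heavy set, say $X\subseteq A$, and let $a_0b_0a_1$ be the path given by that lemma. Put $Y:=B-N(X)$.

\begin{sta}\label{sta:three}
Neither $a_0b_0$ nor $a_1b_0$ is splittable.
\end{sta}

By symmetry and Lemma~\ref{lem:safe}, it suffices to show that $a_0b_0$ is safe. We use the notation of subsection~\ref{sec:split}. Let $f$ have index zero, and suppose that a certificate $(X',Y')$ of $f$ contains $S$. The set $Y'$ satisfies (H1), so $|Y'|\ge|X|$. The cubic vertex $a_1\in X\cap X'$ is not an end of $f$, so it has no neighbor in $Y'$. Since $|N(X)-N(a_1)|=|X|-1$, the set $Y'$ meets $Y$. No end of $f$ lies in $X$, as $X$ consists of cubic vertices. By Lemma~\ref{lem:uncross}, $(X\cup X',Y\cap Y')$ is a certificate of $f$, and it does not contain $b_1$. This proves statement~\ref{sta:three}.

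\smallskip
By Lemma~\ref{lem:blocked}, a square containing one of $a_0,b_0,a_1$ would contain all three, contrary to the choice of the path. So none of them lies on a square. By Lemma~\ref{lem:smallest}(iii), we may assume that $a_0$ has no private neighbor. We again use the notation of subsection~\ref{sec:split} for $a_0b_0$.

\begin{sta}\label{sta:four}
Every obstacle for $a_0b_0$ is disjoint from $X$.
\end{sta}

Let $(X',Y')$ be an $(a_i,b_j)$-obstacle, and suppose that $x\in X\cap X'$.

Suppose first that $Y\cap Y'\neq\emptyset$. Apply Lemma~\ref{lem:uncross} to the certificate $(X'+a_0,Y')$. It shows that $Z:=(X\cap X')+a_0$ is a side of a certificate of $a_0b_j$. As $|Z|\ge2$, the vertex $b_0$ has a neighbor in $Z-a_0$, by Lemma~\ref{lem:taut}(iv). So $Z$ is heavy, by Lemma~\ref{lem:heavy}(i). Hence $Z=X$, and $b_j$ is a private neighbor of $a_0$, a contradiction.

Thus $Y'\subseteq N(X)-N(x)$, a set of $|X|-1$ vertices. The set $Y'+b_0$ is taut and contains the two neighbors $b_0,b_j$ of $a_0$. It is heavy by Lemma~\ref{lem:heavy}(i), so $|Y'|\ge|X|-1$. It follows that $N(x)=N(X)-Y'$, which contains $b_0$ and $b_{3-j}$. Then $\{a_0,x\}$ is taut, and heavy by Lemma~\ref{lem:heavy}(i). This contradicts $|X|\ge3$, and proves statement~\ref{sta:four}.

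\smallskip
By Lemma~\ref{lem:pivot}(i), there is a pivot. No obstacle contains $a_1$, so the pivot is $a_2$. By Lemma~\ref{lem:pivot}(ii), with $a_1$ and $a_2$ interchanged, two obstacles together cover $A-a_0-a_1$. Statement~\ref{sta:four} now gives $X=\{a_0,a_1\}$, contrary to $|X|\ge3$.
\end{proof}

\section{A constructive characterization}\label{sec:app}

\subsection{Admissible insertions}

An edge of a matching covered graph is {\it removable} if deleting it leaves a matching covered graph.

\begin{Def}
{\sc [Admissible Insertion]}
An insertion into a simple brace $J$ of order at least six is admissible if $J-R$ is matching covered, and every removable edge of $J-R$ has a certificate in $J$ that is disjoint from $\{a_1,a_2\}$ or from $\{b_1,b_2\}$.
\end{Def}

\begin{prp}\label{prp:admissible}
Let $G$ arise from a simple brace $J$ of order at least six by an insertion. Then $G$ is a brace if and only if $J-R$ is matching covered, and $G$ is a minimal brace if and only if the insertion is admissible.
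\end{prp}
\begin{proof}
Consider the rectangles of $G$ of weight at least $n_G-1=n_J$ that have none of the five new edges. Those avoiding $a_0$ and $b_0$ are the rectangles of $J-R$ of weight at least $n_J$. Those containing $a_0$ are the rectangles $(X+a_0,Y)$, where $(X,Y)$ is a rectangle of $J$ of weight at least $n_J-1$ that avoids $b_1$ and $b_2$. (Here $X\neq\emptyset$ because $|Y|\le n_J-2$.) Such a rectangle has the same edges as $(X,Y)$ has in $J$, so it is not edgeless. The rectangles containing $b_0$ are described symmetrically. Proposition~\ref{prp:hall} gives the first assertion.

Now let $G$ be a brace. The new edges have cubic ends and are not superfluous. An edge $f$ of $J-R$ has a certificate in $G$ if and only if it is the only edge of one of the above rectangles. This means that $J-R-f$ is not matching covered, or that $f$ has a certificate in $J$ avoiding $\{b_1,b_2\}$ or $\{a_1,a_2\}$.
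\end{proof}

Combining this with Corollary~\ref{cor:sequence} gives the characterization.

\begin{thm}
A graph of order at least six is a minimal brace if and only if it can be obtained from $K_{3,3}$ by a sequence of admissible insertions. \qed
\end{thm}

\subsection{All four types are needed}

Lemma~\ref{lem:safe} only produces insertions in which $R$ is a matching, and one might hope that these suffice. They do not, and no other type can be dropped either.

\begin{thm}
For each of the four types of insertion, there are infinitely many minimal braces that arise from a minimal brace by no insertion of any other type.
\end{thm}
\begin{proof}
To reverse an insertion, one deletes the ends of a $3$-line and adds a set $R$ of new edges among their four other neighbors. The result must have minimum degree at least three.

\smallskip
{\it No edge.} Let $Q_{2n}$ consist of four vertices $a_1,a_2,b_1,b_2$ and $n-2$ disjoint edges, each with one end joined to $a_1,a_2$ and the other to $b_1,b_2$. It is a minimal brace for $n\ge6$ \cite[Section 4]{fkc21}. For $n\ge7$, deleting the ends of any $3$-line leaves the brace $Q_{2n-2}$, so $R=\emptyset$.

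\smallskip
{\it One edge.} In $B_{2n}$ with $n\ge5$, the $3$-lines are the rim edges. After deleting the ends of one, the ends $p,q$ of the remaining rim path have degree two. Each is already adjacent to the hub of the opposite color, so $pq\in R$. Adding $pq$ gives the brace $B_{2n-2}$, so $R=\{pq\}$.

\smallskip
{\it Two disjoint edges.} In a cubic brace of order at least eight, $R$ must cover all four neighbors.

\smallskip
{\it Two adjacent edges.} Let $K[P,Q]$ be a cubic brace with $k:=n_K\ge9$. Replace each $q\in Q$ by a copy of $K_{2,3}$ with parts $\{h_q,s_q\}$ and $W_q$, attaching the three edges at $q$ to distinct vertices of $W_q$. Then replace one vertex $z\in P$ by three vertices of degree one, called {\it terminals}. The resulting graph $\Gamma$ has color classes $W:=\bigcup_q W_q$ and $U$, where $|U|=|W|+2$. All its vertices other than the terminals have degree three.

Take two copies of $\Gamma$. Join each vertex $h_q$ of either copy to one terminal of the other copy by a {\it cross edge}, so that every terminal receives at least three cross edges. Call this bipartite graph $G$. We use the following statement both for $G$ and for a reduction of $G$.

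\begin{sta}\label{sta:halves}
Let a simple graph $G^*$ consist of disjoint bipartite graphs $\Gamma_i[U_i,W_i]$, $i=1,2$, with $|U_i|=|W_i|+2$, and of cross edges between $U_1$ and $U_2$. Suppose that all vertices of $\Gamma_i$ have degree three in $\Gamma_i$, except for some terminals in $U_i$, each of which meets at least two cross edges. Suppose also that $|N(Z)|\ge|Z|+2$ for every nonempty $Z\subseteq W_i$. If $G^*$ is not a brace, then some $U_i$ has a nonempty subset $Z$ that meets no cross edge and satisfies $|N(Z)|=|Z|+1$. Exactly three edges join $N(Z)$ to $U_i-Z$.
\end{sta}

To see this, take an edgeless rectangle of weight at least $n_{G^*}-1=|W_1|+|W_2|+1$. We may assume that it has more than $|W_2|$ vertices in $\Gamma_2$. By the hypothesis on subsets of $W_2$, it avoids $W_2$. So it contains all but at most one vertex of $U_2$, and hence no terminal of $\Gamma_1$. Its side $Z$ in the color class $U_1\cup W_2$ is thus a set of nonterminals in $U_1$, with $|N(Z)|\le|Z|+1$. The number of edges from $N_{\Gamma_1}(Z)$ to $U_1-Z$ is $3(|N_{\Gamma_1}(Z)|-|Z|)$. It is positive, since otherwise the subset $N_{\Gamma_1}(Z)$ of $W_1$ would have $|Z|$ elements and only $|Z|$ neighbors. So $|N_{\Gamma_1}(Z)|=|N(Z)|=|Z|+1$, and statement~\ref{sta:halves} follows.

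\smallskip
We check the hypothesis for $G$. Let $\emptyset\ne Z\subseteq W$ and $Q_0:=\{q:W_q\subseteq Z\}$. Let $t$ be the number of neighbors of $Z$ that are terminals or lie in $P-z$. Let $t'$ be the number of $q$ with $|W_q\cap Z|=1$. Then
\[
|N(Z)|-|Z|=t+t'-|Q_0|.
\]
If $Q_0=\emptyset$, then clearly $t+t'\ge2$. If $1\le|Q_0|\le k-2$, then $t\ge|Q_0|+2$ because $K$ is a brace. If $|Q_0|\ge k-1$, then $N(Z)$ contains $P-z$ and at least $|Q_0|-k+3$ terminals, so again $t\ge|Q_0|+2$.

Suppose that $G$ is not a brace, and take $Z$ from statement~\ref{sta:halves}. It contains no $h_q$, so each vertex of $N(Z)$ sends an edge to $U-Z$. Hence $|N(Z)|\le3$, and $Z$ is a pair of twins. But two vertices of $U$, neither of which is an $h_q$, have at most one common neighbor. So $G$ is a brace. Its edges of index zero are the cross edges, and deleting the cross edge at $h_q$ makes $h_q$ and $s_q$ twins. So $G$ is minimal.

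Every $3$-line of $G$ joins a vertex $y$ of some $W_q=\{y,y_1,y_2\}$ either to $s_q$ or to a vertex $p\in P-z$. If we delete $y$ and $s_q$, then $y_1$ and $y_2$ have degree two and are already adjacent to $h_q$. Both must be joined to the third neighbor of $y$, so $R$ consists of two adjacent edges.

Now delete $y$ and $p$, and let $w_1\in W_{q_1}$ and $w_2\in W_{q_2}$ be the other neighbors of $p$. The vertices $q,q_1,q_2$ are distinct, and $R$ must cover $w_1$, $w_2$ and $s_q$. If $R$ does not consist of two adjacent edges, we may assume that $R=\{s_qw_1,h_qw_2\}$. Suppose that $J:=G-y-p+R$ is a minimal brace, and let $f$ be the cross edge at $h_q$.

The graph $J-f$ is not a brace. It satisfies the hypotheses of statement~\ref{sta:halves}, as the condition on subsets of $W_i$ is inherited from the brace $J$. Take the resulting set $Z$. Since $J$ is a brace, $Z$ contains $h_q$ and is taut in $J$, and the other end of $f$ is a private neighbor of $h_q$. By Lemma~\ref{lem:taut}(ii), $w_2$ has a second neighbor in $Z$. This is $s_{q_2}$, because $h_{q_2}$ meets a cross edge of $J-f$. So the three edges from $W_{q_2}$ to $h_{q_2}$ are the only edges from $N(Z)$ to vertices outside $Z$. As $y_1\in N(Z)$, it follows that $s_q\in Z$, and hence $w_1\in N(Z)$. But then $w_1h_{q_1}$ is a fourth such edge, a contradiction.
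\end{proof}

\end{document}
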